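# Capillary surfaces at edges: regularity in every dimension and Gibbs' inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a capillary drop whose wet region is confined by an obstacle has no singular points on the edge of the obstacle. This holds in every dimension and for every elliptic surface energy, and the free surface has the optimal regularity $C^{1,1/2}$ there. The result is a case of a regularity theory at edges of the container and at jumps of the adhesion coefficient, which establishes Gibbs' pinning inequality for minimizers. In $\mathbb R^3$, under explicit conditions on the angles, we describe isotropic minimizers near every edge point, with no graph or confinement assumption. We also prove that a drop on top of a polygonal nanowire never wets a corner, whatever its contact angle.

## 1. Introduction

### 1.1 The problem and what was known

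Let $\Omega\subset\mathbb R^N$, $N\ge3$. For a set $E\subset\Omega$ of finite perimeter, put
$$\mathcal F(E;U)=\int_{\partial^*E\cap\Omega\cap U}\Phi(x,\nu_E)\,d\mathcal H^{N-1}+\int_{\partial^*E\cap\partial\Omega\cap U}\sigma\,d\mathcal H^{N-1}.$$
The integrand is *elliptic*. This means that $\Phi(x,\cdot)$ is convex and one-homogeneous, that it is positive and $C^3$ away from $0$, and that $\nabla^2\Phi(x,\nu)>0$ on $\nu^\perp$, all with uniform bounds. Here $\nabla$ acts on $\nu$. We assume that $\Phi,\nabla\Phi,\nabla^2\Phi$ are uniformly Lipschitz in $x$ for $|\nu|=1$. In the *isotropic* case $\Phi=|\nu|$ we write $\sigma=-\cos\theta$.

We call $E$ a *$\Lambda$-minimizer* if, locally,
$$\mathcal F(E;U)\le\mathcal F(F;U)+\Lambda|E\Delta F|\qquad\text{whenever }F\subset\Omega,\ E\Delta F\Subset U.$$
This covers volume constraints and gravity [M, Example 21.3]. In the problem *with obstacle* $O\subset\partial\Omega$, both $E$ and its competitors are required to wet only $\overline O$. The free surface is $M=\overline{\partial^*E\cap\Omega}$.

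**Smooth walls.** Regularity is due to Taylor [T] for $N=3$, and partial regularity to De Philippis and Maggi [DM] in general. In the isotropic case, the best bound valid for all angles on the dimension of the singular set is $N-6$. It is due to Wang and Zhang [WZ], after Chodosh, Edelen and Li [CEL]. Singular minimizers exist for $N=8$ [FTW].

**Obstacles.** De Philippis, Fusco and Morini [DFM] studied the obstacle problem as a model for a drop pinned at the rim of a nanowire. They treat the isotropic energy, a flat wall and constant $\sigma$. They prove $C^{1,\tau}$ regularity for $\tau<1/2$, everywhere if $N=3$ and outside a set of dimension at most $N-4$ otherwise. They show that corners are not wetted if $\sigma<0$. For $\sigma\ge0$ they need to assume nontangential contact. Related results are known for the one-phase problem [CS] and for minimal surfaces with thin obstacles [FS, FoS].

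**Edges.** The classical theory concerns graphs. It includes Simon's theorem [Si] and Lancaster's proof [La] of the Concus–Finn conjecture [CF]. For minimizers that need not be graphs, Li [Li] and Edelen and Li [EL] treat surfaces that cross convex edges transversally.

### 1.2 Results

Our first result removes the singular set of [DFM] from the obstacle and reaches the endpoint exponent.

**Theorem A.** *Let $N\ge3$, let $\partial\Omega$ and $O\subset\partial\Omega$ be of class $C^{1,1}$, and let $\sigma$ be Lipschitz with $-\Phi(x,-\nu_\Omega)<\sigma<\Phi(x,\nu_\Omega)$. Let $E$ be a $\Lambda$-minimizer with obstacle $O$. Then near every point of $M\cap\partial O$, the set $M$ is a $C^{1,1/2}$ hypersurface with boundary. On this boundary $\nabla\Phi(x,\nu_E)\cdot\nu_\Omega\ge\sigma$, with equality in $O$.*

The exponent $1/2$ is optimal (Remark 4.1). In the isotropic case, Theorem A and the cone classification of [WZ] give complete regularity for $N\le5$.

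To describe edges, write $x=(\varrho\cos\vartheta,\varrho\sin\vartheta,y)$ with $y\in\mathbb R^{N-2}$, and set
$$\Gamma=\{\varrho=0\},\qquad W_\alpha=\{0<\vartheta<\alpha\},\qquad P_\alpha=\{\vartheta=\alpha\},$$
$$e_\alpha=(\cos\alpha,\sin\alpha,0),\qquad n_\alpha=(-\sin\alpha,\cos\alpha,0).$$
We call $x_0$ an *edge point of opening $\omega\in(0,2\pi)$* if a local $C^{1,1}$ diffeomorphism, with isometric differential at $x_0$, maps $(\Omega,x_0)$ to $(W,0)$, where $W=W_\omega$. Our class of energies is invariant under such maps, so we work in $W$.

The faces are $S_1=P_0$ and $S_2=P_\omega$, with outer normals $\nu_1=-n_0$ and $\nu_2=n_\omega$. On $S_i$ the adhesion coefficient is a Lipschitz function $\sigma_i$. Thus $\omega=\pi$ describes a jump of $\sigma$ on a smooth wall, and $\omega=3\pi/2$ describes the rim of a nanowire.

When $x$ is omitted, coefficients are evaluated at the edge point. We always assume
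$$-\Phi(-\nu_i)<\sigma_i<\Phi(\nu_i),\qquad i=1,2.\tag{1.1}$$
If $\omega<\pi$, we also assume that there are unit vectors $m^\pm$ with
$$\nabla\Phi(m^-)\cdot\nu_i<\sigma_i<\nabla\Phi(m^+)\cdot\nu_i,\qquad i=1,2.\tag{1.2}$$
In the isotropic case, (1.2) is the Concus–Finn condition $|\theta_1+\theta_2-\pi|<\omega$.

By ellipticity, $\alpha\mapsto\nabla\Phi(n_\alpha)\cdot\nu_i$ is strictly increasing, on $[0,\pi]$ for $i=1$ and on $[\omega-\pi,\omega]$ for $i=2$. By (1.1) it equals $\sigma_i$ at exactly one interior point $\alpha_i$.

The complement $E^*=W\setminus E$ is a $\Lambda$-minimizer of the dual energy $\mathcal F^*$, whose data are $\Phi(x,-\nu)$ and $-\sigma_i$. Let $\alpha_1^*$ denote the angle $\alpha_1$ of $\mathcal F^*$. In the isotropic case,
$$\alpha_1=\theta_1,\qquad\alpha_2=\theta_2+\omega-\pi,\qquad\alpha_1^*=\pi-\theta_1.$$

**Definition.** A point of $M\cap\Gamma$ is a *Gibbs point* if the following hold near it, after relabelling the faces if necessary.

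- $M$ is a $C^{1,1/2}$ hypersurface with boundary $\partial M=M\cap\partial W$, and $\partial M$ lies in the closure of one face.
- Young's law $\nabla\Phi(x,\nu_E)\cdot\nu_i=\sigma_i$ holds on $\partial M\setminus\Gamma$.
- At each $x\in\partial M\cap\Gamma$, the blow-up of $E$ is a wedge $W_\alpha$ satisfying Gibbs' inequality $\alpha_1(x)\le\alpha\le\alpha_2(x)$.

**Theorem B.** *Let $E$ be a $\Lambda$-minimizer in $W$, with $0\in M$ and $\alpha_1\ne\alpha_2$. Then $0$ is a Gibbs point in each of the following cases.*

*(a) Some blow-up of $E$ at $0$ is a wedge $W_\alpha$.*

*(b) The face $S_2$ is dry near $0$, and either $E\subset W_\pi$ near $0$ or $\alpha_2-\alpha_1^*<\pi$.*

The next theorem assumes nothing about the position of the drop.

**Theorem C.** *Let $E$ be a $\Lambda$-minimizer of the isotropic energy in a container with an edge $\Gamma$, along which*
$$|\theta_1+\theta_2-\pi|<\pi-|\omega-\pi|,\qquad|\theta_1-\theta_2|\ne|\omega-\pi|.\tag{1.3}$$
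*If $N=3$, every $x_0\in M\cap\Gamma$ is a Gibbs point or an isolated point of $M\cap\Gamma$. In the second case $M$ has a unique tangent plane at $x_0$, transverse to $\Gamma$, and its normal is continuous up to $x_0$. The second case requires $|\theta_1-\theta_2|<|\omega-\pi|$.*

*If $N\ge4$, the points of $M\cap\Gamma$ that are not Gibbs points form a set of Hausdorff dimension at most $N-3$. The bound improves to $N-4$ where $|\theta_1-\theta_2|>|\omega-\pi|$.*

Suppose $N=3$ and $|\theta_1-\theta_2|>|\omega-\pi|$, as happens at every jump of $\sigma$ on a smooth wall. Then the contact line can pass from one face to the other only by running along the edge. This is the Concus–Finn discontinuity, now for arbitrary minimizers.

For a nanowire with $C^{1,1}$ section and $45^\circ<\theta<135^\circ$, Theorem C removes the assumption of [DFM] that the drop lies above the top face.

**Theorem D.** *Let $Q\subset\mathbb R^2$ be a convex polygon and let $\sigma\in(-1,1)$ be constant. Let $E\subset\{x_3>0\}$ be a volume-constrained local minimizer, of finite positive volume, of the isotropic energy outside $\overline Q\times(-\infty,0]$. Then $M$ contains no vertex of $Q\times\{0\}$, and $M$ is a $C^{1,1/2}$ surface with boundary.*

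**Scope.** We do not treat the resonant case $\alpha_1=\alpha_2$. Nor do we treat the two-sheeted blow-ups that can occur when $\omega>\pi$ and the first condition in (1.3) fails. We do not improve the known bounds on the singular set inside a smooth face.

**Sources of the ideas.** The barriers and the reduction to the Signorini problem follow [DFM] and [FS], in the style of Savin [Sa] and De Silva [DeS]. We replace the partial Harnack inequality of [DFM] by a mean value argument (Lemma 3.2). The endpoint exponent comes from a discrete use of Almgren's monotonicity; compare [CS]. The blow-up argument of Section 5 adapts an idea of Hardt [H], also used in [DM].

## 2. Basic lemmas

We write $\overline G$ for the support of $1_G$, so that $M=\overline E\cap\overline{E^*}$. We write $\mathcal F_0$ for the energy with coefficients frozen at $0$. Minimizers of $\mathcal F_0$ are understood to have $\Lambda=0$. The number $\mu$ denotes a common bound for $\Lambda$ and for the Lipschitz constants in $x$. Passing from $E$ to $E/r$ replaces $\mu$ by $r\mu$.

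A set $G$ is an *inward minimizer* if it satisfies the minimality inequality for all competitors contained in $G$.

We will often use the following *symmetry*. Taking complements and reflecting $\vartheta\mapsto\omega-\vartheta$ sends $W_\alpha$ to $W_{\omega-\alpha}$, and sends $(\alpha_1,\alpha_2)$ to $(\omega-\alpha_2,\omega-\alpha_1)$.

**Lemma 2.1.**

*(a) Suppose an inward minimizer is a disjoint union $G'\cup G''$ with $\mathcal H^{N-1}(\partial^*G'\cap\partial^*G'')=0$. Then $G'$ is an inward minimizer.*

*(b) An inward minimizer $G$ satisfies $|G\cap B_r(x)|\ge cr^N$ and $P(G;B_r(x))\le Cr^{N-1}$ for $x\in\overline G$ near $0$ and small $r$.*

*(c) Let $E_k$ be minimizers of energies with the same frozen energy $\mathcal F_0$, and with $\mu_k\to0$. Then a subsequence converges in $L^1_{\rm loc}$ to a minimizer $E$ of $\mathcal F_0$. The traces on $\partial W$ converge in $L^1_{\rm loc}$, and $\overline{E_k}\to\overline E$, $\overline{E_k^*}\to\overline{E^*}$ locally in the Hausdorff sense.*

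*Proof.* (a) The energy is additive on $G'\cup G''$ and subadditive on disjoint unions. Compare with $F\cup G''$ for $F\subset G'$.

For (b) and (c) we need a trace inequality. There is $\kappa>0$ such that, for $G\subset W$ and compactly supported Lipschitz $\zeta\ge0$,
$$\sum_i(\kappa-\sigma_i)\int_{\partial^*G\cap S_i}\zeta\le\int_{\partial^*G\cap W}\zeta\,\Phi(\nu_G)+C\int_G|\nabla\zeta|.\tag{2.1}$$
Recall that $\nabla\Phi(m)\cdot\nu\le\Phi(\nu)$ for all $m,\nu$. If $\omega<\pi$, (2.1) follows from (1.2) and the divergence theorem for $\zeta\nabla\Phi(m^-)$.

If $\omega\ge\pi$, put $T_i=\nabla\Phi(-\nu_i)$ and $R_i=S_i+(0,\infty)T_i\subset W$. These two regions are disjoint. This is clear for $\omega=\pi$. For $\omega>\pi$, suppose $z_1+t_1T_1=z_2+t_2T_2$ with $z_i\in S_i$ and, say, $t_1\ge t_2$. The scalar product with $-\nu_1$ gives $t_1\Phi(-\nu_1)<t_2\Phi(-\nu_1)$, a contradiction. Now apply the divergence theorem to $\zeta T_i$ on $G\cap R_i$, and use (1.1). The same proof gives (2.1) for $\mathcal F^*$.

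(b) By (2.1), $\mathcal F(G')\ge cP(G')$ for sets $G'$ in a small ball. Put $m(r)=|G\cap B_r(x)|$. Comparison with $G\setminus B_r(x)$ gives $cP(G\cap B_r(x))\le Cm'(r)+\Lambda m(r)$. This gives the perimeter bound. The volume bound follows from the isoperimetric inequality.

(c) Compactness and Hausdorff convergence follow from (b). Apply (2.1) to $E_k\setminus E$ and its dual to $E\setminus E_k$, where $\zeta$ cuts off a thin neighbourhood of $\partial W$. Outside this neighbourhood use the usual lower semicontinuity. Shrinking the neighbourhood gives, on balls $B$,
$$\liminf_k\Big(\mathcal F_0(E_k;B)-\kappa\int_{\partial W\cap B}|1_{E_k}-1_E|\Big)\ge\mathcal F_0(E;B).$$
If $E\Delta F\Subset B$ and the radius of $B$ is generic, comparison with $(F\cap B)\cup(E_k\setminus B)$ gives $\limsup_k\mathcal F_0(E_k;B)\le\mathcal F_0(F;B)$. Hence $E$ is a minimizer. The choice $F=E$ gives convergence of the traces. ∎

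**Lemma 2.2 (touching).** *Let $G$ be an inward minimizer. Let $f\in C^2$, and suppose that $f|_{\overline G}$ has a local maximum at $x$, with $\nabla f(x)\neq0$. Then one of the following holds at $x$:*

- *$\nabla^2\Phi(x,\nabla f):\nabla^2f\le C\mu$;*
- *for some $i$, the point $x$ lies in the support of the trace of $G$ on $S_i$, and $\nabla\Phi(x,\nabla f)\cdot\nu_i\ge\sigma_i(x)$.*

*Proof.* Subtracting $|\cdot-x|^4$, we make the maximum strict. For $c$ slightly below $f(x)$, the part $G_c$ of $G\cap\{f>c\}$ near $x$ has small diameter and positive measure. Put $X=\nabla\Phi(\cdot,\nabla f)$. Then $X\cdot\nu\le\Phi(\cdot,\nu)$, with equality for $\nu=\nabla f/|\nabla f|$.

Compare $G$ with $G\setminus G_c$ and apply the divergence theorem on $G_c$. For almost every $c$ this gives
$$\int_{G_c}(\operatorname{div}X-\Lambda)\le\sum_i\int_{\partial^*G_c\cap S_i}(X\cdot\nu_i-\sigma_i).$$
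We have $\operatorname{div}X=\nabla^2\Phi:\nabla^2f+O(\mu)$. If both alternatives fail, the left side is positive and the right side is not. ∎

Our barriers are
$$f_{\beta,y_0}(x)=x\cdot n_\beta+\eta\,(K\varrho^2-|y-y_0|^2)\qquad\text{on }Z=\{\varrho\le1,\ |y-y_0|\le1\}.$$
Fix $K$ large, depending on the ellipticity. For all small $\eta>0$, the function $f=f_{\beta,y_0}$ then satisfies
$$\nabla^2\Phi(\nabla f):\nabla^2f\ge\eta,\qquad|\nabla f-n_\beta|\le C\eta\qquad\text{on }Z.\tag{2.2}$$

**Lemma 2.3.** *Let $G$ be an inward minimizer of $\mathcal F_0$ with $0\in\overline G$, and let $0<\alpha'<\alpha<\omega$.*

*(i) If $G\subset W_\alpha$, then $\alpha\ge\alpha_1$.*

*(ii) If $G\subset\{\alpha'<\vartheta<\alpha\}$, then $\alpha-\alpha'\ge\pi$.*

*Proof.* Suppose not. Choose $\beta\in(\alpha,\alpha_1)$ in case (i), and $\beta\in(\alpha,\alpha'+\pi)$ in case (ii). Then $x\cdot n_\beta\le-c\varrho$ on $\overline G$, so $f_{\beta,0}|_{\overline G}$ has a local maximum at $0$. In case (i) only $S_1$ can be wet, and $\nabla\Phi(n_\beta)\cdot\nu_1<\sigma_1$. In case (ii) no face is wet. Both cases contradict Lemma 2.2. ∎

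By (i) and the symmetry, a minimizing wedge $W_\alpha$ with $0<\alpha<\omega$ satisfies
$$\alpha_1\le\alpha\le\alpha_2.\tag{2.3}$$

## 3. Regularity near a wedge

**Proposition 3.1.** *Let $0<\alpha<\omega$ and $\alpha_1\neq\alpha_2$. Let $E_k$ be minimizers in $B_4$ as in Lemma 2.1(c), with $E_k\to W_\alpha$. Then for large $k$, in a fixed ball around $0$, the set $M_k$ is a $C^{1,1/2}$ hypersurface with boundary, and $M_k\to\overline{P_\alpha}$ in $C^1$. Its boundary lies in the closure of one face, and Young's law holds there off $\Gamma$. If $\alpha_1<\alpha<\alpha_2$, the boundary is $\Gamma$.*

This proposition and (2.3) prove Theorem B(a). In this section we prove it with $C^{1,\tau}$, $\tau<1/2$, in place of $C^{1,1/2}$. Young's law and the endpoint exponent are proved in Section 4.

### Step 1. Confinement

*Claim: if $\alpha<\beta<\min(\alpha_2,\alpha+\pi/2)$, then $E_k\cap B_{1/2}\subset W_\beta$ for large $k$.*

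Let $|y_0|\le1$ and $f=f_{\beta,y_0}$. For small $\eta$ we have $f\le-c\varrho-\eta|y-y_0|^2$ on $\overline{P_\alpha}\cap Z$. Put
$$A_k=\overline{E_k}\cap Z\cap\{\alpha\le\vartheta\le\omega\}.$$
These sets lie in shrinking neighbourhoods of $\overline{P_\alpha}$. So $f<0$ on $A_k\cap\partial Z$ for large $k$, uniformly in $y_0$.

Suppose $\max_{A_k}f>0$. The maximum is then a local maximum of $f|_{\overline{E_k}}$, attained in $W\cup S_2$. By (2.2), the first alternative of Lemma 2.2 fails for large $k$. The second fails too, for small $\eta$ and large $k$:

- if $\beta\ge\omega-\pi$, then $\nabla\Phi(n_\beta)\cdot\nu_2<\sigma_2$;
- if $\beta<\omega-\pi$, then $f<0$ on $S_2\cap Z$.

Hence $f\le0$ on $A_k$. Evaluating at $y=y_0$, we find that $E_k\cap B_1$ misses $W\cap\{\beta\le\vartheta\le\beta+\pi\}$.

By Lemma 2.1(a), $E_k\cap\{\vartheta>\beta\}$ is an inward minimizer in $B_1$. Its volume tends to zero, so by Lemma 2.1(b) it misses $B_{1/2}$. This proves the claim. By the symmetry, a corresponding inclusion holds from below when $\alpha>\alpha_1$.

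### Step 2. Envelopes

By (2.3) and the symmetry, there are two cases. Fix $\delta>0$ small.

- **Case I: $\alpha_1<\alpha<\alpha_2$.** Near $0$ we have $W_{\alpha-\delta}\subset E_k\subset W_{\alpha+\delta}$. Put $s=x\cdot e_\alpha$, $t=x\cdot n_\alpha$ and $\ell_0=0$.
- **Case II: $\alpha=\alpha_1<\alpha_2$.** Near $0$ we have $E_k\subset W_{\alpha+\delta}$, with $\alpha+\delta<\min(\pi,\omega)$. Put $s=x_2$, $t=-x_1$ and $\ell_0=-s\cot\alpha$.

Let $n=N-1$ and $x'=(s,y)\in\mathbb R^n$, and write $B_r^+=B_r\cap\{s\ge0\}$. In both cases $P_\alpha$ is the graph $t=\ell_0(x')$, with the liquid below it.

Drop the index $k$ and make a fixed dilation. In a cylinder over $B_2^+$, define
$$u^+(x')=\max\{t:(x',t)\in M\},\qquad u^-(x')=\min\{t:(x',t)\in M\}.$$
These functions are upper and lower semicontinuous, respectively. Both tend uniformly to $\ell_0$ as $k\to\infty$.

Put $I(x,p)=\Phi(x,(-p,1))$, and let subscripts on $I$ denote derivatives in $p$. Put $b=I_1-\sigma_1$ in Case II and $b\equiv1$ in Case I. Apply Lemma 2.2 to $E$ with $f=t-\varphi(x')$, and to $E^*$ with $-f$. Together with the confinement, this gives the following properties.

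**(V1)** If $\varphi\in C^2$ touches $u^+$ from above, then at that point $I_{ij}(x,D\varphi)\varphi_{ij}\ge-C\mu$, or else $s=0$ and $b(x,D\varphi)\ge0$.

**(V2)** If $\varphi\in C^2$ touches $u^-$ from below, then at that point $I_{ij}(x,D\varphi)\varphi_{ij}\le C\mu$, or else $s=0$ and either $u^-=0$ or $b(x,D\varphi)\le0$.

**(V3)** $u^+\le0$ on $\{s=0\}$.

In Case I we have $u^\pm=0$ on $\{s=0\}$, so the boundary assertions are trivial.

We also use interior regularity in the following form. Affine functions $\ell$ will always satisfy $|D\ell|\le|D\ell_0|+2$.

**(Int)** Suppose $B_{2r}(z)\subset B_2\cap\{s>0\}$ and $|u^\pm-\ell|\le\varepsilon r$ on $B_r(z)$, with $\varepsilon+\mu r$ small. Then $u^+=u^-=:u$ on $B_{r/2}(z)$, and there
$$\sup|Du-D\ell|+r^{1/2}[Du]_{1/2}\le C(\varepsilon+\mu r).$$

Indeed, by confinement this part of $M$ is at distance at least $cr$ from $\partial W$. The interior $\varepsilon$-regularity theorem [SS, DS] makes it a $C^{1,\beta}$ graph, for some $\beta>0$, with uniform bounds. The estimate is then the $W^{2,q}$ estimate for $I_{ij}u_{ij}=O(\mu)$.

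### Step 3. The linear problem

**Lemma 3.2.** *Let $v^-\le v^+$ be lower and upper semicontinuous on $B_1^+$, with $|v^\pm|\le1$. Suppose they coincide and are harmonic in $\{s>0\}$. Let $\psi(y)$ be affine with $|\psi|\le C_0$ on $B_1^+$, and let $\gamma\in[-\infty,\infty]$. Assume the following at points of $\{s=0\}$:*

- *$v^+\le\psi$;*
- *if $\varphi$ touches $v^+$ from above and $\Delta\varphi<0$, then $\varphi_s+\gamma\ge0$;*
- *if $\varphi$ touches $v^-$ from below, $\Delta\varphi>0$ and $v^-<\psi$, then $\varphi_s+\gamma\le0$.*

*Then $v^+=v^-$ on $B_{1/4}^+$, with $C^{1,1/2}$ norm at most $C(n,C_0)$.*

*Proof.* Let $\rho=1/(4n)$ and $|y_0|\le1/2$. On $\{|y-y_0|\le\rho,\ 0\le s\le\rho\}$ consider
$$q=|y-y_0|^2+s-ns^2.$$
Then $q\ge0$ and $\Delta q=-2$, and $q\ge\rho^2$ where $s=\rho$ or $|y-y_0|=\rho$. Put $K_0=(C_0+3)/\rho^2$.

The maximum of $v^+-K_0q$ is attained in $\{s=0,\ |y-y_0|<\rho\}$, so $\gamma\ge-K_0$. Next suppose $v^-(0,y_0)<\psi(y_0)$. Then $v^--\psi+K_0q$ has a negative minimum, attained in the same set, so $\gamma\le K_0$.

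Thus, if $\gamma>K_0$, we have $v^\pm=\psi$ on $\{s=0,\ |y|\le1/2\}$. Odd reflection finishes the proof in that case.

Now let $|\gamma|\le K_0$. Let $w^\pm$ be the even extensions of $v^\pm-\psi+\gamma s$. We claim that $w^+$ is subharmonic in the viscosity sense. Suppose $\varphi$ touches it strictly from above at a point of $\{s=0\}$, with $\Delta\varphi<0$. We may take $\varphi$ even in $s$. For small $\delta>0$, a vertical translate of $\varphi-\delta s$ touches $w^+|_{B_1^+}$ from above at a nearby point. This is impossible both for $s>0$ and for $s=0$, which proves the claim.

The same argument shows that $\min(w^-,0)$ is superharmonic. Semicontinuous subharmonic and superharmonic functions equal, at every point, the limit of their averages over shrinking balls.

Take $z\in\{s=0\}$. Since $w^+(z)\le0$, upper semicontinuity shows that the averages of $\max(w^+,0)$ around $z$ tend to $0$. Also $w^+=w^-$ almost everywhere. Therefore
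$$\min(w^-(z),0)=\lim_{r\to0}\frac1{|B_r|}\int_{B_r(z)}\min(w^+,0)=w^+(z).$$
So $w=w^+=w^-$ is continuous. It is subharmonic, it is nonpositive on $\{s=0\}$, and it is harmonic off $\{s=0,\ w=0\}$. Hence $-w$ solves the Signorini problem. The theorem of Athanasopoulos and Caffarelli [AC] gives $\|w\|_{C^{1,1/2}(B_{1/4}^+)}\le C\|w\|_\infty$. ∎

### Step 4. Improvement of flatness

**Lemma 3.3.** *For each $\tau\in(0,1/2)$ there are $\lambda,\varepsilon_0\in(0,1)$ with the following property. Let $z\in\{s=0\}$ and $B_r^+(z)\subset B_1^+$. Suppose*
$$|u^\pm-\ell|\le\varepsilon r\ \text{ on }B_r^+(z),\qquad\varepsilon\le\varepsilon_0,\qquad\mu r\le\varepsilon^2.$$
*Then there is an affine $\ell'$ with $|D\ell'-D\ell|\le C\varepsilon$ and $|u^\pm-\ell'|\le\lambda^{1+\tau}\varepsilon r$ on $B^+_{\lambda r}(z)$.*

*Proof.* Consider any sequence of such data with $\varepsilon_j\to0$. Put $x_j=(z_j,\ell_j(z_j))$ and
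$$v_j^\pm(\xi)=\frac{(u_j^\pm-\ell_j)(z_j+r_j\xi)}{\varepsilon_jr_j},\qquad\psi_j(y)=-\frac{\ell_j(z_j+r_j(0,y))}{\varepsilon_jr_j},\qquad\gamma_j=\frac{b(x_j,D\ell_j)}{\varepsilon_j}.$$
Along a subsequence, $\gamma_j\to\gamma\in[-\infty,\infty]$ and $D_p^2I(x_j,D\ell_j)\to A$, where $A$ is uniformly elliptic.

By (V3), the affine functions $\psi_j$ satisfy $\psi_j\ge-1$ on the unit ball. If $\psi_j(0)\le5$ along a subsequence, we may assume that they converge to an affine $\psi$ with $|\psi|\le11$. Otherwise $\psi_j\ge2$ on $\{|y|\le1/2\}$ for large $j$, and we put $\psi=2$.

Let $v^+$ be the upper half-relaxed limit of $v_j^+$, and $v^-$ the lower half-relaxed limit of $v_j^-$ [CIL, §6]. By (Int), they coincide in $\{s>0\}$. Since $\mu_jr_j/\varepsilon_j\to0$, at the touching points we have
$$\varepsilon_j^{-1}b(x,D\ell_j+\varepsilon_jD\varphi)\to\gamma+(AD\varphi)_1.$$
So (V1)–(V3) pass to the limit in $B_{1/2}^+$.

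A linear change of variables preserving $\{s>0\}$ turns $A$ into the identity, and turns $(AD\varphi)_1$ into a positive multiple of $\varphi_s$. After a dilation, Lemma 3.2 applies. Thus $v^+=v^-=v$ in a fixed half-ball, with a fixed $C^{1,1/2}$ bound. Equality of the two half-relaxed limits means that $v_j^\pm\to v$ locally uniformly.

We have $|v(\xi)-v(0)-Dv(0)\cdot\xi|\le C\lambda^{3/2}$ on $B_\lambda^+$. Choose $\lambda$, independently of the sequence, with $C\lambda^{3/2}\le\lambda^{1+\tau}/2$. The conclusion then holds for large $j$, which proves the lemma. ∎

Since $2\tau<1$, the hypothesis $\mu r\le\varepsilon^2$ is preserved when $(r,\varepsilon)$ is replaced by $(\lambda r,\lambda^\tau\varepsilon)$. Fix a small $\varepsilon$ and take $k$ large. Iterating at each $z\in B_{1/2}\cap\{s=0\}$ gives an affine $\ell_z$ with
$$|u^\pm(x')-\ell_z(x')|\le C\varepsilon|x'-z|^{1+\tau}.$$
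Combine this with (Int) on the balls $B_{s/2}((s,y))$. We obtain $u^+=u^-=u$ and
$$\|u-\ell_0\|_{C^{1,\tau}(B^+_{1/4})}\le C\varepsilon.$$

Fix $\tau=3/8$. For any other $\tau'<1/2$, Lemma 3.3 applies again at sufficiently small scales. So $u$ is locally $C^{1,\tau'}$ for every $\tau'<1/2$.

## 4. The exponent 1/2

In Case I, $u$ solves a quasilinear equation with bounded right side and zero Dirichlet data. Hence it is $C^{1,\beta}$ for all $\beta<1$.

In Case II, put
$$a(x',p)=D_pI\big((x',u(x')),p\big)-\sigma_1\big(0,y,u(0,y)\big)\,e_s.$$
Comparison with the subgraphs of $u+h\varphi$, as $h\downarrow0$, gives
$$\int a(x',Du)\cdot D\varphi\ge-C\int|\varphi|\tag{4.1}$$
for compactly supported Lipschitz $\varphi$ with $u+\varphi\le0$ on $\{s=0\}$. By confinement, these competitors lie in $W$ for small $h$.

Equivalently, $\operatorname{div}a(x',Du)$ is bounded, and on $\{s=0\}$ we have
$$u\le0,\qquad a_1\ge0,\qquad u\,a_1=0.$$
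This includes Young's law. It also shows that (4.1) extends to $\varphi\in H^1$.

Let $\mathcal B$ be the relative boundary of $\{s=0,\ u=0\}$ in $\{s=0\}$. Fix $z\in\mathcal B$ near $0$, and put $p=Du(z)$. Then $p=(p_1,0)$ and $a_1(z,p)=0$. Put $v=u-p_1s$. After an affine change of variables, we may assume $z=0$ and $D_pa(0,p)=\mathrm{Id}$.

Let $m_v(r)^2$ be the mean of $v^2$ over $\partial B_r\cap\{s>0\}$. We claim that, uniformly in $z$,
$$m_v(r)\le Cr^{3/2}.\tag{4.2}$$

Since $|Dv|\le C|x'|^{3/8}$, we have $a(x',Du)=a(0,p)+Dv+O(|x'|^{3/4})$. Let $w$ minimize the Dirichlet integral in $B_r^+$ among functions that equal $v$ on the spherical boundary and are nonpositive on $\{s=0\}$.

Add (4.1), with $\varphi=w-v$, to the variational inequality for $w$. The constant vector $a(0,p)$ is tangent to $\{s=0\}$, so it contributes nothing. We get
$$r^{-n}\int_{B_r^+}|D(w-v)|^2\le Cr^{3/2}.$$
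The trace inequality then gives
$$|m_v(\rho)-m_w(\rho)|\le Cr^{7/4}\qquad\text{for }\rho\in\{r,r/2,r/4\}.\tag{4.3}$$

Almgren's monotonicity formula for the Signorini problem [ACS] says that $\log m_w$ is convex in $\log\rho$. It holds at every centre in $\{s=0\}$, because it uses only the admissible variations $(1+h\zeta)w$ and $w(x'+h\zeta x')$. Therefore $\log(1+\rho^{-3/2}m_w(\rho))$ is also convex in $\log\rho$.

Put $r_j=2^{-j}r_0$ and $c_j=\log(1+r_j^{-3/2}m_v(r_j))$. By (4.3),
$$c_{j+2}-2c_{j+1}+c_j\ge-C2^{-j/4}.$$
Summing gives $c_{i+1}-c_i\ge c_{j+1}-c_j-C2^{-j/4}$ for all $i\ge j$.

On the other hand $c_i=o(i)$, because $u\in C^{1,\tau'}$ for every $\tau'<1/2$. So $c_{j+1}-c_j\le C2^{-j/4}$ for every $j$, and hence $c_j\le c_0+C$. Letting $r_0$ range over a fixed dyadic interval proves (4.2).

Comparing (4.2) at two points $z,\tilde z\in\mathcal B$ gives $|Du(z)-Du(\tilde z)|\le C|z-\tilde z|^{1/2}$.

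Now let $x'$ be at distance $d>0$ from $\mathcal B$, with nearest point $z$. On $B_d(x')\cap\{s=0\}$, either $u\equiv0$ or $a_1\equiv0$. By the standard theory of the Dirichlet and conormal problems, $d^{1/2}[Du]_{1/2}\le C$ on $B_{3d/4}^+(x')$.

So $v$ solves a linear problem there, of the form $\operatorname{div}(\tilde ADv+h)=O(1)$ with homogeneous Dirichlet or conormal data. Here $d^{1/2}[\tilde A]_{1/2}\le C$, and $h=a(\cdot,p)-a(z,p)$ is Lipschitz and $O(d)$. Schauder estimates and (4.2) give
$$|Du-Du(z)|\le Cd^{1/2},\qquad[Du]_{1/2}\le C\qquad\text{on }B^+_{d/2}(x').$$
These bounds, with the estimate along $\mathcal B$, show that $u\in C^{1,1/2}$ near $0$. If $\mathcal B$ is empty, the standard theory applies directly. This completes the proof of Proposition 3.1. ∎

**Remark 4.1 (sharpness).** Take $\Phi=|\nu|$, $\sigma=0$, $\Omega=\{s>0\}$ and $O=\{t<0\}$. Let $u=-\operatorname{Re}(y_1+is)^{3/2}$. Its graph has bounded mean curvature near $0$, and on $\{s=0\}$ we have $u\le0$, $u_s\ge0$ and $uu_s=0$. The divergence theorem for $(-Du,1)/\sqrt{1+|Du|^2}$ shows that the subgraph is a $\Lambda$-minimizer with obstacle $O$. Its free surface is not $C^{1,\beta}$ for any $\beta>1/2$.

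## 5. No singular points: Theorems B(b) and A

**Lemma 5.1.** *Let $G\subset W_\alpha$ be an inward minimizer of $\mathcal F_0$ in all of $W$. Suppose that either $\alpha<\omega$ and the trace of $G$ on $P_\alpha$ is not identically $1$, or $\alpha=\omega$ and this trace is $0$. Then $G\cap B_\rho\subset W_{\alpha-\delta}$ for some $\rho,\delta>0$.*

*Proof.* Use the coordinates $s=x\cdot e_\alpha$, $t=x\cdot n_\alpha$ and $x'=(s,y)$. At almost every point of $P_\alpha$ where the trace vanishes, $G$ has density zero. By Lemma 2.1(b), $\overline G$ therefore misses a closed ball $\overline B\subset P_\alpha$.

Choose a smooth bounded domain $D\subset\{s>0\}$ that contains $\overline B$ and a half-ball centred at $0$. Let $L=\nabla^2\Phi(n_\alpha):D^2_{x'}$, and solve
$$Lw=\varepsilon\ \text{ in }D\setminus\overline B,\qquad w=0\ \text{ on }\partial D,\qquad w=1\ \text{ on }\partial B.$$
For small $\varepsilon>0$, Hopf's lemma gives $w\ge cs$ near $0$. Also $w\le Cs$ everywhere.

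Put $c_1=\tan\min(\alpha/2,\pi/4)$ and
$$R=\{x'\in\overline D\setminus B,\ -c_1s\le t\le0\},\qquad f=t+\eta w.$$
For small $\eta$, we have $f\le0$ at the points of $\overline G\cap R$ where $x'\in\partial D\cup\partial B$ or $t=-c_1s$.

A positive maximum of $f$ on $\overline G\cap R$ would thus be a local maximum on $\overline G$, away from the wet part of $\partial W$. But $\nabla^2\Phi(\nabla f):\nabla^2f=\eta\varepsilon+O(\eta^2)>0$, which contradicts Lemma 2.2. Hence $t\le-\eta cs$ on $\overline G\cap R$ near $0$. ∎

**Proof of Theorem B(b).** Let $\mathcal T$ be the set of blow-ups of $E$ at $0$. By Lemma 2.1 it is compact and closed under further blow-up at $0$. Its elements are nonempty minimizers of $\mathcal F_0$ that do not wet $S_2$.

For $G\subset W$, put $\alpha(G)=\min\{\alpha\ge0:G\subset W_\alpha\}$. This is lower semicontinuous. Let
$$\bar\alpha=\min_{F\in\mathcal T}\alpha(F)>0,\qquad\mathcal T'=\{F\in\mathcal T:F\subset W_{\bar\alpha}\}.$$
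The conclusion of Lemma 5.1 cannot hold for $F\in\mathcal T'$, since a further blow-up would then have a smaller angle. So $\bar\alpha<\omega$, and every $F\in\mathcal T'$ has trace $1$ on $P_{\bar\alpha}$.

It remains to exclude further sheets inside $W_{\bar\alpha}$. For $F\in\mathcal T'$, the set $G_F=W_{\bar\alpha}\setminus F$ has trace $0$ on $P_{\bar\alpha}$. By Lemma 2.1(a), it is an inward minimizer of $\mathcal F_0^*$. The family $\mathcal T'$ is also compact and closed under blow-up.

Choose $F\in\mathcal T'$ minimizing $\alpha'=\alpha(G_F)$. Lemma 5.1 gives $\alpha'<\bar\alpha$. Suppose $\alpha'>0$. Then Lemma 5.1 also shows that $G_F$ has trace $1$ on $P_{\alpha'}$. By Lemma 2.1(a), the sector $\{\alpha'<\vartheta<\bar\alpha\}\subset F$ is an inward minimizer.

Apply Lemma 2.3 to this sector, to $G_F$, and (using the symmetry) to the dry sector $\{\bar\alpha<\vartheta<\omega\}$. We obtain
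$$\bar\alpha-\alpha'\ge\pi,\qquad\alpha'\ge\alpha_1^*,\qquad\bar\alpha\le\alpha_2.$$
So $\bar\alpha>\pi$ and $\alpha_2-\alpha_1^*\ge\pi$. This contradicts each of the alternatives in (b).

Hence $\alpha'=0$, that is, $F=W_{\bar\alpha}$. Theorem B(a) now applies. ∎

**Proof of Theorem A.** We reduce to an edge problem without obstacle; compare [DFM, Lemma 2.1]. After a $C^{1,1}$ change of variables, $\Omega=H:=W_\pi$ and $O=S_1$ near the point in question.

Enlarge the container to $W=W_{3\pi/2}$. Choose a constant $\sigma_2$ such that, near $0$,
$$\nabla\Phi(x,n_\pi)\cdot\nu_2<\sigma_2<\Phi(x,\nu_2).$$
Then $\alpha_1<\pi<\alpha_2$. Let $\mathcal F$ now denote the energy in $W$, computed in a small ball. We claim that $E$ is a $\Lambda'$-minimizer of $\mathcal F$.

Let $F\subset W$ with $E\Delta F\Subset B$, where $B$ is a smaller ball centred at $0$. The sets
$$F_\varepsilon=(F\cap H)\setminus\big(B\cap\{\vartheta>\pi-\varepsilon\}\big)$$
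are admissible for the obstacle problem. Their additional boundary on $\partial B$ has measure $O(\varepsilon)$. The slices of $F$ by $P_{\pi-\varepsilon}$ converge to the trace of $F\cap H$ on $P_\pi$. Letting $\varepsilon\to0$ gives
$$\mathcal F(E)\le\mathcal F(F\cap H)+\Lambda|E\Delta(F\cap H)|.$$
Next apply the divergence theorem to $\nabla\Phi(x,n_\pi)$ on $F\setminus H$. By the choice of $\sigma_2$,
$$\mathcal F(F\cap H)\le\mathcal F(F)+C|F\setminus H|.$$
This proves the claim.

Since $E\subset W_\pi$, Theorem B(b) applies. The resulting hypersurface meets $P_\pi$ in an $\mathcal H^{N-1}$-null set, because $E$ does not wet $P_\pi$. It therefore coincides with $\overline{\partial^*E\cap H}$. At its boundary points on $\Gamma$ the angle lies in $[\alpha_1,\pi]$, which is the stated inequality. ∎

## 6. Isotropic edges: Theorem C

**Blow-ups are cones.** Put $e(r)=\mathcal F_0(E;B_r)$ and
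$$D(r)=\int_{\partial^*E\cap W\cap B_r}\Big(1-\sqrt{1-(x\cdot\nu_E)^2/|x|^2}\Big).$$
By the coarea formula, $e-D$ is absolutely continuous, and its derivative is the energy of the slice $E\cap\partial B_r$. Comparison with the cone over this slice gives
$$e(r)\le\frac r{N-1}(e-D)'(r)+Cr^N.$$
Hence $d(r^{1-N}e)\ge r^{1-N}\,dD-C\,dr$. Since $r^{1-N}e$ is bounded, $|x|^{-N-1}(x\cdot\nu_E)^2$ is integrable on $M$ near $0$. So every blow-up is a cone.

**Cones invariant along $\Gamma$.** Let $F$ be a minimizing cone, other than $\emptyset$ and $W$, whose free surface is a union of half-planes $P_\beta$. By Lemmas 2.1(a) and 2.3(ii), consecutive half-planes are at least $\pi$ apart. So there are at most two.

If there are two, the two outer sectors are both wet or both dry. Lemma 2.3(i) then gives
$$\omega\ge\pi+\min(\theta_1+\theta_2,\ 2\pi-\theta_1-\theta_2),$$
contrary to (1.3). Thus $F=W_\alpha$, after relabelling the faces. By (1.3), $\alpha_1\ne\alpha_2$ for either labelling. So a point with such a blow-up is a Gibbs point.

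**The other cones for $N=3$.** Away from $\Gamma$, the free surface of a minimizing cone is an embedded minimal surface with boundary, satisfying Young's law [T, DM]. Its link consists of disjoint arcs of great circles.

An arc that is not a meridian runs from $S_1$ to $S_2$ and meets every meridian in between. So, if such an arc occurs, all sheets lie in planes transverse to $\Gamma$. Their normals solve
$$\nu\cdot\nu_1=\sigma_1,\qquad\nu\cdot\nu_2=\sigma_2.$$
By the triangle inequality on the sphere and (1.3), this requires $|\theta_1-\theta_2|<|\omega-\pi|$. In particular $\omega\ne\pi$. There are then at most two such normals, and the planes are $\{y=\pm l\}$ with $l$ linear in $(x_1,x_2)$.

Suppose there are two sheets. They are disjoint away from $0$, so we may assume $l>0$ on the closed planar sector minus its vertex. Passing to the complement if necessary, $F=\{|y|<l\}$.

Take a compactly supported $\zeta(x_1,x_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on the triangle $\{l<1\}$. Replace $l$ by $(l-\zeta)_+$. The first variation vanishes by Young's law, so the change in energy is at most
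$$\int|D\zeta|^2-\frac{2\,|\{l<1\}|}{\sqrt{1+|Dl|^2}}.$$
A logarithmic cutoff makes this negative, a contradiction. So there is only one sheet.

**Conclusion for $N=3$.** Suppose $x_0$ is not a Gibbs point. Then all its blow-ups belong to a finite family of transverse half-spaces intersected with $W$. The set of blow-ups is connected, so the blow-up is unique.

On $B_2\setminus B_{1/2}$, the rescaled surfaces stay away from $\Gamma$. They converge there in $C^1$, by interior regularity and the boundary $\varepsilon$-regularity theorem [DM, Theorem 3.1]. So $x_0$ is isolated in $M\cap\Gamma$, and the normal is continuous up to $x_0$.

**Conclusion for $N\ge4$.** The monotonicity formula and Lemma 2.1 allow the Federer–Almgren stratification along $\Gamma$ [W]. Outside a set of dimension at most $j-1$, some blow-up is invariant in $j$ independent directions of $\Gamma$.

The choice $j=N-2$ gives the bound $N-3$. For $j=N-3$, the blow-up is a cylinder over a three-dimensional minimizing cone. If $|\theta_1-\theta_2|>|\omega-\pi|$, that cone is a wedge, and this gives the bound $N-4$. ∎

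## 7. Corners: Theorem D

The set $E$ is a $\Lambda$-minimizer, and it is bounded by the density estimates. Away from the solid, its boundary is smooth with constant mean curvature $h$. The strong maximum principle at a highest point gives $h>0$.

In particular, $\partial E$ meets $\{x_3=0\}\setminus\overline Q$ in a null set. So $E$ is also a $\Lambda$-minimizer in $H=\{x_3>0\}$ with obstacle $Q$. By Theorem A and [T, DM], it suffices to exclude the vertices.

Suppose that a vertex, placed at $0$, belongs to $M$. By [DFM, Proposition 4.5], a blow-up at a point of $\partial Q\cap\partial E$ is either $H$ or a wedge, and a wedge occurs only where the tangent cone of $Q$ is a half-plane. Hence $E/r\to H$ as $r\to0$. This is the tangential case left open in [DFM].

**Reduction to a graph.** Consider $E/r$ in a fixed annulus. Near the sides of $Q$, use the reduction in the proof of Theorem A, and apply Proposition 3.1 with $\alpha=\pi\in(\alpha_1,\alpha_2)$. Elsewhere use interior regularity and the density estimates.

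It follows that near $0$, the surface $M$ is a $C^1$ graph $x_3=u\ge0$ over the exterior sector $S=\{|\phi|\le\beta/2\}$, where $\pi<\beta<2\pi$. Moreover,
$$\operatorname{div}\frac{Du}{\sqrt{1+|Du|^2}}=h,\qquad u=0\text{ on }\partial S,\qquad Du(x)\to0\text{ as }x\to0.$$
We also write the equation as $a^{ij}u_{ij}=h$, where $a^{ij}(x)\to\delta^{ij}$ as $x\to0$.

**Quadratic growth.** Choose $\pi/\beta<\gamma'<\gamma<1$. On the smaller sector $S'=\{|\phi|\le\pi/(2\gamma')\}$, put
$$w=|x|^\gamma\big(\cos\gamma'\phi+\kappa\cos^2\gamma'\phi\big).$$
Writing $c=\cos\gamma'\phi\in[0,1]$, we compute
$$|x|^{2-\gamma}\Delta w=(\gamma^2-\gamma'^2)c+\kappa\big(\gamma^2c^2+2\gamma'^2(1-2c^2)\big).$$
For small $\kappa>0$ the right side is positive for all $c\in[0,1]$. So $a^{ij}w_{ij}\ge c_0|x|^{\gamma-2}$ near $0$, with $c_0>0$.

Suppose that $u\ge Kr^2$ on $S'\cap\partial B_r$ for some small $r$, where $K>2h/c_0$. The comparison principle gives $u\ge\frac12Kr^{2-\gamma}w$ on $S'\cap B_r$. This contradicts $u=o(|x|)$, because $\gamma<1$. Hence $\min_{S'\cap\partial B_r}u\le Cr^2$.

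In $S\cap(B_{2r}\setminus B_{r/2})$, add to $u$ the solution $q$ of
$$\operatorname{div}\frac{Dq}{\sqrt{1+|Du|^2}}=-h$$
with zero boundary values. Then $0\le q\le Cr^2$. Harnack's inequality and the Carleson estimate [CFMS], applied to $u+q$, give $u\le Cr^2$ on all of $S\cap\partial B_r$.

**The contradiction.** A subsequence of $r^{-2}u(rx)$ converges to a solution of
$$\Delta U=h\ \text{ in }S,\qquad U=0\ \text{ on }\partial S,\qquad0\le U\le C|x|^2.$$
These solutions form a compact convex set that is invariant under quadratic rescaling. A limit of the averages $T^{-1}\int_0^Te^{2t}U(e^{-t}x)\,dt$, as $T\to\infty$, is therefore a homogeneous solution $|x|^2g(\phi)$.

Then $g''+4g=h$, so $g=h/4+A\cos(2\phi-\phi_0)$. Since $g\ge0$ on an interval longer than $\pi$, we have $|A|\le h/4$. Hence any two zeros of $g$ differ by a multiple of $\pi$. But $g(\pm\beta/2)=0$ and $\pi<\beta<2\pi$, a contradiction. ∎
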